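\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\head}[1]{\medskip\noindent{\sc #1.}}

\begin{document}

\title{\bf On optimal bounds for crests and troughs of steady waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady gravity waves with vorticity on water of finite depth are known to cross the level of the subcritical shear flow. We determine how far they must go on each side of it. (i)~Explicit bounds for crests and troughs are given in terms of Bernoulli's constant and the flow force. (ii)~Estimates in the opposite direction show that the height of the crests above this level is comparable with the depth of the troughs below it. (iii)~The bounds in (i) are optimal at every amplitude. No periodicity or symmetry is assumed; overhanging profiles and stagnation points are allowed.
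\end{abstract}

\section{Introduction}

A steady wave in a channel usually shares its Bernoulli constant with two shear flows, of depths $d_-<d_+$. Let $\check\eta$ and $\hat\eta$ be the infimum and the supremum of the height of the free surface. The comparison of these four numbers was begun by Keady and Norbury \cite{KN1,KN2} for periodic waves; arbitrary irrotational waves were treated in \cite{KK1}. For uniformly unidirectional flows with vorticity, Kozlov, Kuznetsov and Lokharu \cite{KKL} proved that the profile lies above $d_-$ and that $\check\eta<d_+\le\hat\eta$. They expected the last inequality to be strict. Lokharu \cite{L1} confirmed this for such flows of class $C^{2,\gamma}$ and verified the Benjamin--Lighthill conjecture for them. Non-strict inequalities for flows with counter-currents are in \cite{KK2}.

These results give no lower bound for $\hat\eta-d_+$ or $d_+-\check\eta$ that applies to arbitrary waves. In particular, they do not prevent a wave with deep troughs from rising above $d_+$ by an arbitrarily small amount. Our purpose is to find the optimal lower bounds and to complement them by upper ones.

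\subsection{Statement of the problem}

The rate of flow and the acceleration due to gravity are scaled to unity. The free surface $\Gamma$ is a simple curve in the half-plane $y>0$ going from $x=-\infty$ to $x=+\infty$, and $D$ is the domain between $\Gamma$ and the bottom $y=0$. Given $\omega\in C([0,1])$, the stream function satisfies
\begin{gather}
\nabla^2\psi+\omega(\psi)=0,\quad 0<\psi<1\quad\mbox{in } D,\label{p1}\\
\psi=0\ \mbox{ on } y=0;\qquad \psi=1,\quad \tfrac12|\nabla\psi|^2+y=r\ \mbox{ on }\Gamma.\label{p2}
\end{gather}
(Our Bernoulli constant $r$ is $3/2$ times that of \cite{KKL}.) The equation is understood in distributions. We assume that $\psi$ and $\nabla\psi$ are continuous in $\bar D$, and that $\Gamma$ is of class $C^1$ near its points with $y<r$. The other points of $\Gamma$ are stagnation points and lie on $y=r$. The curve $\Gamma$ need not be a graph, $\psi_y$ may change sign, and no uniform estimates are assumed. All solutions satisfying conditions (A) of \cite{KKL} belong to this class. Solutions independent of $x$ are called {\it stream solutions}.

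Put $\Omega(p)=\int_0^p\omega$ and $B(p)=r+\Omega(1)-\Omega(p)$. The pressure and the flow force are
\[
P=B(\psi)-\tfrac12|\nabla\psi|^2-y,\qquad {\cal S}=\int_{\{y:\,(x,y)\in D\}}(\psi_y^2+P)\,\D y .
\]
The last integral has the same value for almost all $x$; see \S\,1.3.

\subsection{Main results}

We parameterise shear flows by the constant value $t$ of $P+y$ in them. For $t<t_0=\min B$ let
\[
V(p;t)=\sqrt{2[B(p)-t]},\qquad H(p;t)=\int_0^p\frac{\D p'}{V(p';t)},\qquad d(t)=H(1;t).
\]
The relation $y=H(\psi;t)$ defines a shear flow of depth $d(t)$. The function $d$ is increasing and convex, and $d'(t)\to\infty$ as $t\to t_0$ because $B\in C^1$. Let $d_0=d(t_0-0)\le\infty$. Let $T$ be the inverse of $d$ on $(0,d_0)$, and put $T(y)=t_0$ for $y\ge d_0$. The function
\[
R(y)=r+y-T(y)
\]
does not depend on $r$; for $y<d_0$ it is the Bernoulli constant of the shear flow of depth $y$. It is convex and $R'\le1$. On $(0,d_0)$ it is analytic, has $R''>0$ and attains its minimum $r_c$. Put $r_0=R(d_0)$, with $r_0=\infty$ if $d_0=\infty$. For $r\ge r_c$ the roots of $R(y)=r$, that is, of $T(y)=y$, are denoted by $d_-\le d_+$. They are the usual conjugate depths when $r<r_0$, whereas $d_+=t_0=d_0+r-r_0$ when $r\ge r_0$.

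As in \cite{KKL}, we suppose that either $d_0=\infty$ or one of the conditions (ii), (iii) of that paper holds. In other words,
\begin{equation}
\mbox{if $d_0<\infty$, then $\omega\ne0$ at every point where $\Omega$ attains its maximum on $[0,1]$.}\label{hyp}
\end{equation}
Every Lipschitz $\omega$ has this property. It is used only in Proposition~2, and it is not needed for flows without stagnation points.

Next, let
\[
\Sigma(t)=\int_0^1V(p;t)\,\D p+\frac{t^2}2,\qquad
\sigma(y)=\max_{t\le t_0}\Big[\Sigma(t)-\frac{(y-t)^2}2\Big].
\]
The maximum is attained at $t=T(y)$, and so $\sigma'=r-R$. Clearly $\Sigma\le\sigma$ on $(0,t_0]$. The function $\sigma$ goes back to \cite{KN1}, and ${\cal S}_\pm=\sigma(d_\pm)=\Sigma(d_\pm)$ are the flow forces of the conjugate flows. We call
\[
\Delta={\cal S}_+-{\cal S}
\]
the {\it deficit} of a solution. If $0<\Delta\le{\cal S}_+-{\cal S}_-$, then the equalities
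\begin{equation}
\int_{e_-}^{d_+}(r-R)\,\D y=\Delta=\int_{d_+}^{e_+}(R-r)\,\D y\label{e}
\end{equation}
define $e_-\in[d_-,d_+)$ and $e_+>d_+$; equivalently, $\sigma(e_\pm)={\cal S}$. These are the levels of troughs and crests predicted by long-wave theory (cf.\ \cite{BL}).

\head{Theorem 1} {\it Every non-stream solution of $(\ref{p1})$, $(\ref{p2})$ has the following properties.

$(1)$ $r>r_c$, $y>d_-$ on $\Gamma$, and $0<\Delta\le{\cal S}_+-{\cal S}_-$.

$(2)$ $\check\eta\le e_-<d_+<e_+\le\hat\eta$. In particular, $\hat\eta-d_+\ge\sqrt{2\Delta}$ and $d_+-\check\eta\ge\sqrt{2\Delta}$.

Moreover, if $\Omega(1)=\max\Omega$, then $r<r_0$.}

\medskip

This contains Theorem~1 of \cite{KKL} and the strict inequalities $\check\eta<d_+<\hat\eta$ of \cite{L1}. For symmetric waves that are monotone between crest and trough, assertion (2) is easily obtained by evaluating ${\cal S}$ on the lines of symmetry, in the manner of \cite{KN1}. A general wave has no such lines. Our substitute for them is Proposition~3.

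\head{Theorem 2} {\it For $r_1\in(r_c,r_0)$ there is $C=C(\omega,r_1)$ such that every non-stream solution with $r\le r_1$ satisfies
\begin{gather}
0\le\hat\eta-e_+\le C\sqrt\Delta,\qquad 0\le e_--\check\eta\le C\sqrt\Delta,\label{two}\\
C^{-1}\le\frac{\hat\eta-d_+}{d_+-\check\eta}\le C.\label{ratio}
\end{gather}
As $r\to r_c$, uniformly over all such solutions,
\[
\frac{\hat\eta-d_+}{e_+-d_+}\to1,\qquad \frac{d_+-\check\eta}{d_+-e_-}\to1,\qquad
\frac12-o(1)\le\frac{\hat\eta-d_+}{d_+-\check\eta}\le1+o(1).
\]
If $\omega\equiv0$, then $(\ref{two})$ and $(\ref{ratio})$ hold for all $r$ with an absolute constant $C$.}

\medskip

Inequality (\ref{ratio}) does not involve the flow force. It says that each of $\hat\eta-d_+$ and $d_+-\check\eta$ is at least a fixed fraction of the wave height.

The second part of Theorem~2 shows that the bounds $e_\pm$ are asymptotically exact for every $\omega$. (Near-critical unidirectional waves of bounded slope are described in \cite{KKL2}.) They are also optimal far from $r_c$. Since $\hat\eta\le r$, Theorem~1 allows only the values of $\Delta$ that appear in the next statement.

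\head{Theorem 3} {\it Let $\omega$, $r>r_c$ and a number $\Delta\in(0,{\cal S}_+-{\cal S}_-]$ with $e_+\le r$ be given. Then there are smooth vorticity distributions $\omega_n$ and, for each of them, a periodic symmetric unidirectional wave with Bernoulli's constant $r$, such that $R_n\to R$ locally uniformly on $(0,\infty)$ and}
\[
\Delta_n\to\Delta,\qquad\check\eta_n\to e_-,\qquad\hat\eta_n\to e_+ .
\]

Thus no better bounds depending continuously on $R$, $r$ and $\Delta$ exist.

\subsection{The flow force function}

Let ${\bf u}=(\psi_y,-\psi_x)$, and put $\Pi={\bf u}\otimes{\bf u}+PI$ in $D$ and $\Pi=0$ elsewhere. Then
\begin{equation}
{\rm div}\,\Pi=-(0,1)\,1_D\quad\mbox{in the half-plane } y>0.\label{mom}
\end{equation}
Indeed, in $D$ this is Euler's equation. On the regular part of $\Gamma$ we have $\Pi n=0$. Finally, $\Pi\to0$ locally uniformly as $y\to r$, so the line $y=r$ is removed by a cut-off.

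Hence there is a locally Lipschitz function $F$ with $\nabla F=(-\Pi_{12},\Pi_{11})$ that vanishes on the bottom. It is constant on and above $\Gamma$. Since $\Gamma$ has zero area, this constant is ${\cal S}$. For $t\le t_0$ put
\[
\Phi=2F+y^2-2ty-2\int_0^\psi V(p;t)\,\D p\quad\mbox{in }\bar D .
\]
In hodograph variables this function was introduced in \cite{KLW} and developed in \cite{L2,L1}. Writing $V=V(\psi;t)$ and using $V_p=-\omega/V$, we get
\begin{gather}
\Phi_x=2\psi_x(\psi_y-V),\quad\Phi_y=(\psi_y-V)^2-\psi_x^2,\quad|\nabla\Phi|=\psi_x^2+(\psi_y-V)^2,\label{grad}\\
\nabla^2\Phi=2\omega(\psi)V^{-1}|\nabla\Phi|\quad\mbox{where }V>0,\label{eqPhi}\\
\Phi=0\ \mbox{ on }y=0,\qquad\Phi=2[{\cal S}-\Sigma(t)]+(y-t)^2\ \mbox{ on }\Gamma.\label{bcPhi}
\end{gather}

\section{Proof of Theorem 1}

We freely use the strong maximum principle, Hopf's lemma, Harnack's inequality and gradient estimates for $\nabla^2+b\cdot\nabla$ with bounded $b$; see \cite{GT}, Chapters 3, 8 and 9. Also, a bounded function with $\nabla^2u\le C|\nabla u|$ in $D$ is not less than its infimum over $\partial D$. To see this, add to it a small multiple of $\sqrt{1+x^2}-2\E^{(C+1)y}$.

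\subsection{Auxiliary propositions}

The first proposition carries the comparison arguments of \cite{KKL} over to our class of solutions. Let $t_b(x)=P(x,0)$. Since $\psi_y(x,0)\ge0$, we have $\psi_y(x,0)=V(0;t_b(x))$.

\head{Proposition 1} {\it Every solution satisfies $\check\eta>0$ and $R(\check\eta)\le r\le R(\hat\eta)$. Furthermore, $y\ge H(\psi;d_-)$ in $D$ and $d_-\le t_b\le T(\hat\eta)$. The gradient of $\psi$ is bounded by a constant depending only on $\omega$ and an upper bound for $r$.}

\medskip

{\it Proof.} For $\tau\in C^1([0,1])$ with $\tau<B$ put
\[
K(p)=\int_0^p[2(B-\tau)]^{-1/2},\qquad Z_\pm=y-K(\psi)\pm\epsilon\sqrt{1+x^2}.
\]
We have $K''=(\omega+\tau')K'^3$. At an interior critical point of $Z_\pm$ we also have $K'^2|\nabla\psi|^2=1+O(\epsilon^2)$. So the continuous function $\nabla^2Z_\pm$ equals $-K'\tau'+O(\epsilon)$ there. For small $\epsilon$, therefore, $Z_+$ attains its minimum on $\partial D$ if $\tau'>0$, and $Z_-$ attains its maximum on $\partial D$ if $\tau'<0$. This has four consequences.

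(a) If $\tau'>0$ and $K(1)\le\check\eta$, then $y\ge K(\psi)$ in $D$.

(b) If $\tau'>0$ and $K(1)>\check\eta$, then $\check\eta\le\tau(1)$. Indeed, the minimum of $Z_+$ is negative. It is attained at a point of $\Gamma$ which is the lowest one on its vertical. There $K'(1)\psi_y\ge1$, and Bernoulli's equation gives $y\le\tau(1)$.

(c) If $\tau'<0$ and $K(1)\ge\hat\eta$, then $y\le K(\psi)$ in $D$, whence $t_b\le\tau(0)$.

(d) If $\tau'<0$ and $K(1)<\hat\eta$, then $\hat\eta\ge\tau(1)$. Indeed, $Z_-$ is maximal at a point of $\Gamma$. There either $y=r>\tau(1)$, or the normal derivative gives $K'(1)|\nabla\psi|\le\sqrt{1+\epsilon^2}$. It remains to use Bernoulli's equation and let $\epsilon\to0$.

Taking $\tau<0$ in (b), we see that $\check\eta>0$. Suppose that $T(\check\eta)<c<\check\eta$, and let $\tau_*(p)=\min\{c,\min_{[p,1]}B\}$. If $c\le t_0$, then $\tau_*\equiv c$. Otherwise $\tau_*$ is a non-constant Lipschitz function, locally constant where $\tau_*<B$, so $\tau_*=B$ on a set of positive measure. In both cases $\int_0^1[2(B-\tau_*)]^{-1/2}>\check\eta$. Approximating $\tau_*$ from below by functions with $\tau'>0$, we contradict (b). Thus $R(\check\eta)\le r$; that is, $r\ge r_c$ and $d_-\le\check\eta\le d_+$.

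Similarly, applying (c) to approximations of $\min\{c,\min_{[0,p]}B\}$ with $T(\hat\eta)<c<B(0)$, we get $t_b\le T(\hat\eta)$. (This is trivial if $T(\hat\eta)=B(0)$.) If $\hat\eta<T(\hat\eta)$, then a function $\tau$ close to a constant between these two numbers contradicts (d). Hence $R(\hat\eta)\ge r$. Letting $\tau\uparrow d_-$ in (a), we obtain $y\ge H(\psi;d_-)$, and so $t_b\ge d_-$.

Finally, let $\rho$ be the distance from $z\in D$ to $\Gamma$. If $\rho\ge d_-/2$, then estimates in the interior and near a flat boundary bound $\nabla\psi(z)$. Otherwise the disc of radius $\rho$ about $z$ lies in $D$ and touches $\Gamma$ at a point where $|\nabla\psi|\le\sqrt{2r}$. In this disc $1-\psi$ differs from a non-negative harmonic function by a function that vanishes on the circle and has gradient $O(\rho)$. Harnack's inequality gives $1-\psi(z)\le C\rho$, and then $|\nabla\psi(z)|\le C$. \hfill$\Box$

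\medskip

The idea of the next proof, namely to apply Hopf's lemma to $\Phi$ at the bottom, is due to Lokharu \cite{L2,L1}.

\head{Proposition 2} {\it For a non-stream solution, ${\cal S}<\Sigma(t_b(x))$ for all $x$.}

\medskip

{\it Proof.} The function $\Phi$ is bounded by Proposition~1. So (\ref{eqPhi}) and (\ref{bcPhi}) give
\begin{equation}
\Phi\ge\min\{0,\,2[{\cal S}-\Sigma(t)]\}\quad\mbox{in }D\label{low}
\end{equation}
for $t<t_0$, and by continuity for $t=t_0$. Take $t=t_b(x_0)$ and suppose that ${\cal S}\ge\Sigma(t)$. Then $\Phi\ge0$, and $\Phi=\Phi_y=0$ at $(x_0,0)$.

Note that $t=t_0$ is possible only if $d_0<\infty$. Therefore, by (\ref{hyp}), $V(p;t)>0$ for $0<p<1$, and either $V(0;t)>0$ or $\omega(0)<0$. In both cases $\nabla^2\Phi\le C|\nabla\Phi|$ near $(x_0,0)$. Hopf's lemma and the strong maximum principle yield $\Phi\equiv0$. By (\ref{grad}), $y=H(\psi;t)$ in $D$, which is a stream solution.

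If the flow has no stagnation points, (\ref{hyp}) is not needed. Indeed, $V=|\nabla\psi|>0$ at $(x_0,0)$ and at all limit points of the interior of $\{\Phi=0\}$, so the same argument applies. \hfill$\Box$

\medskip

Extend $\psi$ by $1$ above $\Gamma$; the result is a Lipschitz function. Put
\[
\eta_+=\hat\eta,\quad f_+(y)=\inf_x\psi(x,y);\qquad\eta_-=\check\eta,\quad f_-(y)=\sup_x\psi(x,y).
\]
Then $f_\pm(0)=0$ and $f_\pm(\eta_\pm)=1$. The next proposition is our main tool. It is similar in spirit to the Modica-type estimate for monotone solutions in \cite{CS}, but needs no monotonicity.

\head{Proposition 3} {\it Every solution satisfies}
\begin{equation}
{\cal S}\ge\int_0^{\eta_\pm}\Big[\tfrac12(f_\pm')^2+B(f_\pm)-y\Big]\D y.\label{env}
\end{equation}

{\it Proof.} Choose the origin so that the line $x=0$ meets $\Gamma$ in a null set. For $x\ge0$ let
\[
f(x,y)=\min_{|\xi|\le x}\psi(\xi,y)\ \ \mbox{(case $+$)},\qquad f(x,y)=\max_{|\xi|\le x}\psi(\xi,y)\ \ \mbox{(case $-$)}.
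\]
This function is Lipschitz, $\pm f_x\le0$, and $f(x,\cdot)\to f_\pm$ uniformly as $x\to\infty$. Let $G=\{x,y>0:\ f<1\}$ and
\[
{\cal H}(x)=\int1_G\Big[\tfrac12(f_y^2-f_x^2)+B(f)-y\Big]\D y .
\]
We show that ${\cal H}$ is non-increasing and then find its limits.

For $b/2\le x\le b$ the function $f$ is the envelope of the fixed family $\psi(x-a,y)$, $\psi(a-x,y)$, $0\le a\le b$. Each of these solves (\ref{p1}) where it is less than $1$. The minimum (maximum) of finitely many solutions is a weak supersolution (subsolution), and this property survives uniform limits. Hence
\begin{equation}
\pm[\nabla^2f+\omega(f)]\le0\quad\mbox{weakly in }G.\label{super}
\end{equation}
At a point of $G$ where $f$ is differentiable, it is touched from one side by a member of the family. So for almost every $(x,y)\in G$ there is $\xi\in[-x,x]$ such that
\begin{equation}
f(x,y)=\psi(\xi,y),\qquad|f_x(x,y)|=|\psi_x(\xi,y)|,\qquad f_y(x,y)=\psi_y(\xi,y).\label{touch}
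\end{equation}

Let $g$ be smooth, with $g'$ non-increasing, $g'=1$ on $[0,1-2\nu]$ and $g'=0$ on $[1-\nu,1]$. By (\ref{super}), $v=g(f)$ satisfies $\pm(\nabla^2v+k)\le0$ in the whole quadrant, where
\[
k=g'(f)\omega(f)-g''(f)|\nabla f|^2\in L^\infty .
\]
Mollify this inequality in $x$ only, obtaining $v^\epsilon$ and $k^\epsilon$. Test it with $\mp\zeta(x)v^\epsilon_x\ge0$, where $0\le\zeta\in C_0^\infty(0,\infty)$. This function is Lipschitz and vanishes for $y=0$ and $y\ge r$. Integrating by parts and letting $\epsilon\to0$, we get in both cases
\[
\iint\tfrac12\zeta'(v_y^2-v_x^2)\ge-\iint\zeta kv_x .
\]
Put $P_f=B(f)-\frac12|\nabla f|^2-y$. Since $B'=-\omega$,
\[
kv_x=-\partial_x\big\{g'(f)^2[B(f)-y]\big\}+P_f\,\partial_x[g'(f)^2].
\]
Consequently,
\[
\iint\zeta'g'(f)^2\Big[\tfrac12(f_y^2-f_x^2)+B(f)-y\Big]\ge-\iint\zeta P_f\,\partial_x[g'(f)^2].
\]
For each $y$, the function $g'(f)^2$ is monotone in $x$ with variation at most $1$. Where it varies, (\ref{touch}) gives $P_f=P(\xi,y)$ with $1-2\nu\le\psi(\xi,y)<1$. On bounded parts of $D$, the pressure tends to zero uniformly as $\psi\to1$, since $P=0$ on $\Gamma$. So the right-hand side vanishes as $\nu\to0$, and $\int\zeta'{\cal H}\,\D x\ge0$. Thus ${\cal H}$ is non-increasing, after a change on a null set.

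By (\ref{touch}), the integrand of ${\cal H}$ equals $\Pi_{11}(\xi,y)$ in $G$. By dominated convergence, ${\cal H}(+0)=\int\Pi_{11}(0,y)\,\D y={\cal S}$. On the other hand, $\iint f_x^2\le C\iint|f_x|<\infty$, so $\int f_x^2\,\D y\to0$ along a sequence $x\to\infty$. Moreover, $1_G(x,y)\to1_{(0,\eta_\pm)}(y)$ for $y\ne\eta_\pm$. Weak lower semicontinuity of $\int f_y^2\,\D y$ now gives (\ref{env}). \hfill$\Box$

\medskip

Since $B=\frac12V^2+t$, completing the square in (\ref{env}) gives, for every $t\le t_0$,
\begin{equation}
\int_0^{\eta_\pm}\big[f_\pm'-V(f_\pm;t)\big]^2\D y\le2[{\cal S}-\Sigma(t)]+(\eta_\pm-t)^2.\label{sq}
\end{equation}

\subsection{Proof of Theorem 1}

By Proposition~1, the function $w=y-H(\psi;d_-)$ is non-negative in the strip $0<y<d_-$, which lies in $D$. It satisfies
\[
\nabla^2w=\omega(\psi)V^{-1}(2w_y-|\nabla w|^2),
\]
and its gradient is bounded. Suppose that $\Gamma$ has a point on the line $y=d_-$; then $w=0$ at this point. If $w\equiv0$ in the strip, we have a stream solution. Otherwise Hopf's lemma gives $\psi_y>V(1;d_-)=\sqrt{2(r-d_-)}$ at this point, contrary to Bernoulli's equation. So $y>d_-$ on $\Gamma$. Now $R(\hat\eta)\ge r$ implies $\hat\eta\ge d_+$.

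Taking $t=T(\eta_\pm)$ in (\ref{sq}) and using Proposition~2, we get
\begin{equation}
\max\{\sigma(\check\eta),\sigma(\hat\eta)\}\le{\cal S}<\Sigma(t_b)\le\sigma(t_b)\le{\cal S}_+.\label{chain}
\end{equation}
The last inequality holds because $t_b\ge d_-$, and $\sigma$ increases on $[d_-,d_+]$ and decreases afterwards. Since $d_-\le\check\eta\le d_+$, it follows that ${\cal S}_-\le{\cal S}<{\cal S}_+$. Hence $r>r_c$, $\check\eta\le e_-$ and $\hat\eta\ge e_+$. From (\ref{e}) and $R'\le1$ we get $|e_\pm-d_+|\ge\sqrt{2\Delta}$.

Finally, if $\Omega(1)=\max\Omega$ and $r\ge r_0$, then $d_+=t_0=r$. This is incompatible with $d_+<\hat\eta\le r$. \hfill$\Box$

\section{Proof of Theorem 2}

\subsection{Flows with $r\le r_1$}

Here $c$, $C$ and the constants implied by $\asymp$ depend only on $\omega$ and $r_1$. All heights are at most $r_1$. So Theorem~1 gives (\ref{two}) and (\ref{ratio}) when $\Delta$ is bounded away from zero, and we may assume that $\Delta$ is small. This is automatically so when $r\to r_c$.

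\medskip\noindent{\it Step 1: the levels $e_\pm$.} Put $\ell=d_+-d_-$ and $\alpha_\pm=|e_\pm-d_+|$; then $\alpha_-\le\ell$. For small $\Delta$ the interval $[d_-,e_+]$ lies in a fixed compact subset of $(0,d_0)$. There $R(y)-r=\frac12R''(\xi)(y-d_-)(y-d_+)$ for some $\xi$ in this interval, and $R''\asymp1$. So (\ref{e}) gives
\begin{equation}
\Delta\asymp\alpha_+^2(3\ell+2\alpha_+)\asymp\alpha_-^2(3\ell-2\alpha_-).\label{cubic}
\end{equation}
Hence $\alpha_+\asymp\alpha_-\le C\Delta^{1/3}$ and $\sqrt\Delta\le C\sqrt\ell\,\alpha_\pm$.

As $r\to r_c$, we have $\ell\to0$, and the quotient of the last two expressions in (\ref{cubic}) tends to $1$. Therefore $\lambda=\alpha_+/\alpha_-$ satisfies $\lambda\le1+o(1)$ and $\lambda^2(3+2\lambda)\ge1-o(1)$. The latter means that $\lambda\ge\frac12-o(1)$. Thus all assertions for $r\le r_1$ will follow from (\ref{two}).

Let $t_\pm=T(e_\pm)$. Since $|R'|\le C$ on $[d_-,e_+]$, (\ref{e}) gives $|e_\pm-t_\pm|=|R(e_\pm)-r|\le C\sqrt\Delta$. By (\ref{chain}), $e_-<t_b<e_+$, and so
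\begin{equation}
t_--C\sqrt\Delta\le t_b(x)\le t_++C\sqrt\Delta.\label{tb}
\end{equation}
All these values of $t$ are close to $d_+\le t_0-c$. So for them $V\asymp1$ and $0\le H_t\le C$.

\medskip\noindent{\it Step 2: the flow below the troughs.} Fix $x_0$ and let $t=t_b(x_0)$, $\kappa=2[\Sigma(t)-{\cal S}]$ and $W=\Phi+\kappa$. By (\ref{chain}), $0<\kappa\le2\Delta$, and by (\ref{low}), $W\ge0$. The function $W$ solves $\nabla^2W=b\cdot\nabla W$ with $|b|\le C$. It equals $\kappa$ on the bottom, and $W_y(x_0,0)=0$.

Consider the half-disc of radius $\rho<\check\eta$ centred at $(x_0,0)$. Let $\beta$ solve the same linear equation there, with continuous boundary values in $[0,1]$ that equal $0$ on the arc and $1$ on the middle half of the diameter. Then $W-\kappa\beta\ge0$. This solution vanishes at $(x_0,0)$, where its normal derivative is at most $C\kappa/\rho$. Harnack's inequality and Hopf's barrier bound its value at $(x_0,\rho/2)$ by $C\kappa$. Hence $W(x_0,y)\le C\Delta$ for $y<\check\eta/2$.

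Let $\delta>0$ be small and $y_1=\check\eta-\delta$. Harnack's inequality and the interior gradient estimate give $|\nabla W(x_0,y)|\le C_\delta\Delta/y$ for $0<y\le y_1$. By (\ref{grad}) and integration in $y$, we have for all $x$ and $0<y\le y_1$:
\begin{equation}
\big|\nabla\psi-\big(0,V(\psi;t_b(x))\big)\big|\le C_\delta\sqrt{\Delta/y},\qquad|y-H(\psi;t_b(x))|\le C_\delta\sqrt\Delta.\label{int}
\end{equation}

\medskip\noindent{\it Step 3: passage to the surface.} Put $w_\pm(y)=y-H(f_\pm(y);t_\pm)$ and $A_\pm=|\eta_\pm-e_\pm|$. Then $\pm w_\pm(\eta_\pm)=A_\pm$. By (\ref{tb}) and (\ref{int}), $\pm w_\pm(y_1)\le C_\delta\sqrt\Delta$. Since ${\cal S}=\sigma(e_\pm)\le\Sigma(t_\pm)$, inequality (\ref{sq}) gives
\[
\int_0^{\eta_\pm}V^2(w_\pm')^2\,\D y\le(\eta_\pm-t_\pm)^2\le(A_\pm+C\sqrt\Delta)^2 .
\]
The Schwarz inequality on $(y_1,\eta_\pm)$ yields
\begin{equation}
A_\pm\le C_\delta\sqrt\Delta+C\sqrt{\eta_\pm-y_1}\,(A_\pm+\sqrt\Delta).\label{abs}
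\end{equation}
Since $\eta_--y_1=\delta$, a small $\delta$ gives $A_-\le C\sqrt\Delta$. To treat $A_+$ in the same way, we must show that $\hat\eta-y_1$ is small.

\medskip\noindent{\it Step 4: the crests are low.} Below, $o(1)$ tends to zero as $\Delta\to0$ with $\delta$ fixed, uniformly over all solutions. We know that $d_+-y_1=\delta+o(1)$ and $t_b=d_++o(1)$. So (\ref{int}) shows that $\Pi_{22}=\psi_x^2+P=\delta+o(1)$ on the line $y=y_1$.

Let $\zeta=\E^{-\nu|x-x_0|}$, where $\nu\asymp1$ is such that $\nu|\Pi_{21}|\le\frac12$. Integrating the second component of (\ref{mom}) against $\zeta$ over $y>y_1$, we obtain
\[
\frac12\iint_{D\cap\{y>y_1\}}\zeta\le\iint_{D\cap\{y>y_1\}}(\zeta-\zeta'\Pi_{21})=\int\zeta\,\Pi_{22}(x,y_1)\,\D x\le C(\delta+o(1)).
\]
If $z=(x_0,y)\in D$ and $y\ge y_1$, then, by the gradient bound, $D$ contains the upper half-disc of radius $c[1-\psi(z)]$ about $z$. Therefore $1-\psi\le\gamma:=C\sqrt{\delta+o(1)}$ for $y\ge y_1$.

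Now apply (\ref{env}) to $f_+$. On $(0,y_1)$ use $\frac12(f_+')^2+B(f_+)\ge V(f_+;d_+)f_+'+d_+$. On $(y_1,\hat\eta)$ use $B(f_+)\ge r-C\gamma$. This gives
\[
{\cal S}_+>{\cal S}\ge{\cal S}_+-\tfrac12(d_+-y_1)^2-C\gamma+\int_{y_1}^{\hat\eta}(r-y)\,\D y .
\]
The integral is at least $\frac12(r-y_1)(\hat\eta-y_1)$, and $r-y_1\ge t_0-d_+\ge c$. Hence $\hat\eta-y_1\le C\sqrt{\delta+o(1)}$. Choosing first $\delta$ and then $\Delta$ small, we deduce from (\ref{abs}) that $A_+\le C\sqrt\Delta$. This proves (\ref{two}).

\subsection{Irrotational flows with large $r$}

Let $\omega\equiv0$; all constants are now absolute. By \S\,3.1 and Theorem~1, it suffices to prove that $a_\pm=|\eta_\pm-d_+|\le C\sqrt\Delta$ for large $r$. Take $t=d_+$. Then $V=1/d_+$ and $r=d_++V^2/2$. Also, $V^2/\check\eta\le V^2/d_-\to0$ as $r\to\infty$.

The functions $W=\Phi+2\Delta$ and $w=y-\psi/V$ are bounded and harmonic, and $|\nabla W|=V^2|\nabla w|^2$. The superharmonic function $W-w^2$ vanishes on $\Gamma$ and equals $2\Delta$ on the bottom. So $w^2\le W$ in $D$.

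Let $M=\sup_xW(x,\check\eta/2)$. By Harnack's inequality, $w^2\le CM$ on the line $y=3\check\eta/4$, and hence below it. As $w$ vanishes on the bottom, $|\nabla w|^2\le CM/\check\eta^2$ for $y\le\check\eta/2$. Thus $M\le2\Delta+CV^2M/\check\eta$, and so $M\le4\Delta$ for large $r$. For $\check\eta/2\le y<\check\eta$, Harnack's inequality and the gradient estimate for $w$ give
\[
|W_y|\le V^2|\nabla w|^2\le CV^2(\check\eta-y)^{-2}\,W .
\]
Integrating up to $y_1=\check\eta-V^2/8$, we find that $w^2\le W\le C\Delta$ on the line $y=y_1$.

As in Step~3, inequality (\ref{sq}) with $t=d_+$ yields
\[
a_\pm\le C\sqrt\Delta+V^{-1}\sqrt{\eta_\pm-y_1}\;a_\pm .
\]
Hence $a_-\le C\sqrt\Delta$. Next, $a_+\le r-d_+=V^2/2$. If $a_-\ge V^2/8$, then $a_+\le4a_-$. Otherwise $\hat\eta-y_1\le3V^2/4$, and the displayed inequality gives $a_+\le C\sqrt\Delta$. \hfill$\Box$

\section{Proof of Theorem 3}

We add a thin, fast jet just below the free surface. It hardly changes $R$, but it makes the waves long.

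\subsection{An approximate solution}

If $\Omega$ varies continuously in the uniform norm, then so do $t_0$ and $d(t)$ for $t<t_0$. Hence $R$ varies continuously in the sense of locally uniform convergence. By a diagonal argument we may assume that $\Omega$ is smooth and attains its maximum inside $(0,1)$, so that $d_0=\infty$. We may also assume that $\Delta<{\cal S}_+-{\cal S}_-$ and $e_+<r$.

The equation $\eta''=\sigma'(\eta)=T(\eta)-\eta$ has an even periodic solution $\eta_0(q)$ with maximum $\eta_0(0)=e_+$ and minimum $e_-$. Its period is analytic in $\Delta$ and tends to infinity as $\Delta\to{\cal S}_+-{\cal S}_-$. So, changing $\Delta$ slightly, we may assume that the derivative of the period is non-zero. Then
\begin{equation}
\chi''=[T'(\eta_0)-1]\chi\label{ker}
\end{equation}
has no non-trivial even solution with the period of $\eta_0$. All functions of $q$ below have this period, and $H^k$ denotes the Sobolev space in $q$.

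For small $\epsilon$, let $\mu\ge0$ be smooth and supported in $J=(1-\epsilon,1)$, with $\int\mu=1$. Put
\[
B_\epsilon=B+\tfrac12\epsilon^{-4}\mu^2,\qquad\omega_\epsilon=-B_\epsilon',\qquad V_\epsilon(p;t)=\sqrt{2[B_\epsilon(p)-t]}.
\]
Then $B_\epsilon(1)=r$ and $\min B_\epsilon=t_0$. Also $d_\epsilon(t)\to d(t)$ locally uniformly for $t<t_0$, so $R_\epsilon\to R$ locally uniformly.

We use the partial hodograph transform as in \cite{KKL}, with $q=\epsilon x$ and $p=\psi$. The unknowns are $h=y$ and $t=P+y$. With $Q=(1+\epsilon^2h_q^2)^{1/2}$ the problem reads
\begin{equation}
h_p=N_1,\qquad t_p+\partial_qN_2=0,\qquad h|_{p=0}=0,\qquad(t-h)|_{p=1}=0,\label{sys}
\end{equation}
where $N_1=Q/V_\epsilon(p;t)$ and $N_2=\epsilon^2V_\epsilon(p;t)h_q/Q$. Let
\[
t^\circ=T(\eta_0)-\eta_0''\int_0^p\mu,\qquad h^\circ=\int_0^p\frac{\D p'}{V_\epsilon(p';t^\circ)},\qquad a=V_\epsilon(p;t^\circ)^{-3},\qquad m=\epsilon^2V_\epsilon(p;t^\circ).
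\]
Outside $J$ we have $t^\circ=T(\eta_0)<t_0$ for $p<1$. On $J$ we have $t^\circ\le e_+<r$, and $t^\circ=\eta_0$ at $p=1$. So $B-t^\circ\ge c$, with constants independent of $\epsilon$ from now on. It follows that
\[
a\le C,\qquad c\epsilon^2\le m,\qquad\mu\le m\le\mu+C\epsilon^2,\qquad|\partial_q^ja|\le C_ja,\qquad|\partial_q^jm|\le C_jm .
\]
Moreover, $h^\circ=\eta_0+O(\epsilon)$ on $J$, together with its derivatives in $q$.

For even $u=h-h^\circ$ and $\theta=t-t^\circ$, system (\ref{sys}) becomes
\begin{equation}
u_p-a\theta=g_1,\qquad\theta_p+(mu_q)_q=\partial_qg_2,\qquad u|_{p=0}=0,\qquad(\theta-u)|_{p=1}=g_3,\label{lin}
\end{equation}
where
\begin{equation}
g_1=N_1-h^\circ_p-a\theta,\qquad g_2=mu_q+\mu\eta_0'-N_2,\qquad g_3=(h^\circ-t^\circ)|_{p=1}.\label{g}
\end{equation}
For a weight $k$ put $|v|_k^2=\sum_{j\le2}\iint k\,(\partial_q^jv)^2$, and define
\begin{gather*}
\|(u,\theta)\|=|\theta|_a+|u_q|_m+\sup_p\big(\|u\|_{H^2}+\|\theta\|_{H^1}\big),\\
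\|g\|_*=|g_1|_{1/a}+|g_2|_{1/m}+\|g_3\|_{H^2}.
\end{gather*}

\head{Proposition 4} {\it Let $g_1,g_3$ be even and $g_2$ odd, with $\|g\|_*<\infty$. For small $\epsilon$, the linear problem $(\ref{lin})$ has a unique even solution, and $\|(u,\theta)\|\le C\|g\|_*$.}

\medskip

{\it Proof.} Eliminating $\theta$, we get the weak form
\begin{equation}
\iint\Big(\frac{u_p\phi_p}a+mu_q\phi_q\Big)-\int u\phi\big|_{p=1}=\iint\Big(\frac{g_1\phi_p}a+g_2\phi_q\Big)+\int g_3\phi\big|_{p=1}\label{weak}
\end{equation}
for $\phi$ vanishing at $p=0$. Let $E(u)^2=\iint(u_p^2/a+mu_q^2)$ and $\bar u=\int\mu u\,\D p$. Then
\begin{equation}
\sup_p\|u\|_{L^2}+\|\bar u_q\|_{L^2}\le CE(u),\qquad\|u(\cdot,1)-\bar u\|_{L^2}\le C\sqrt\epsilon\,E(u).\label{tr}
\end{equation}

We claim that $E(u)\le C\|g\|_*$. If not, there is a sequence with $\epsilon\to0$, $E(u)=1$ and $\|g\|_*\to0$. By (\ref{tr}), along a subsequence $\bar u\to\chi$ weakly in $H^1$ and $u(\cdot,1)\to\chi$ in $L^2$. For smooth even $\xi$ take
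\[
\phi=\xi(q)\int_0^pa\,\D p'\Big/\int_0^1a\,\D p' .
\]
Then $E(\phi)\le C$, $\phi_q=\xi'+O(\epsilon)$ on $J$, and $\int_0^1a\,\D p\to1/T'(\eta_0)$. Also $\iint(m-\mu)|u_q|\le C\epsilon$. So (\ref{weak}) gives in the limit
\[
\int\big\{\chi'\xi'+[T'(\eta_0)-1]\chi\xi\big\}\D q=0 .
\]
This is (\ref{ker}), whence $\chi=0$. Taking $\phi=u$ in (\ref{weak}), we get $E(u)\to0$, a contradiction. Existence now follows from the Fredholm alternative.

Differentiating (\ref{lin}) in $q$ (by difference quotients) replaces $g_1$ by $\partial_qg_1+a_q\theta$ and $g_2$ by $\partial_qg_2-m_qu_q$. The new terms have already been estimated. Test the resulting identity with $u_q$. By (\ref{tr}), the boundary term is at most $CE(u)^2+C\epsilon E(u_q)^2$. Hence $E(u_q)\le C\|g\|_*$, and in the same way $E(u_{qq})\le C\|g\|_*$. This bounds $|\theta|_a$, $|u_q|_m$ and $\sup_p\|u\|_{H^2}$. Finally,
\begin{equation}
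\theta=u(q,1)+g_3+\partial_q\int_p^1(mu_q-g_2)\,\D p',\label{theta}
\end{equation}
and since $\int m\,\D p\le C$, the Schwarz inequality bounds $\sup_p\|\theta\|_{H^1}$. \hfill$\Box$

\subsection{Proof of Theorem 3}

At $(u,\theta)=0$, formulae (\ref{g}) give
\[
g_1=O(\epsilon\sqrt{am}),\qquad g_2=O(\epsilon^2+\epsilon m),\qquad g_3=O(\epsilon),
\]
together with their derivatives in $q$. So $\|g\|_*\le C\epsilon$.

In the ball $\|(u,\theta)\|\le\rho$, with $\rho$ small, $\theta$ and $u_q$ are $O(\rho)$ in $H^1\subset L^\infty$ for every $p$. Direct differentiation gives
\[
\frac{\partial N_1}{\partial t}=a[1+O(\rho+\epsilon)],\qquad\frac{\partial N_2}{\partial h_q}=m[1+O(\rho+\epsilon)],\qquad\frac{\partial N_1}{\partial h_q}=-\frac{\partial N_2}{\partial t}=O(\epsilon\sqrt{am}).
\]
All further derivatives of these three functions with respect to $t$ and $h_q$ are $O(a)$, $O(m)$ and $O(\epsilon\sqrt{am})$, respectively. The terms $a\theta$ and $mu_q$ are subtracted in (\ref{g}). Therefore, using
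\[
\|v_1v_2\|_{H^2}\le C\big(\|v_1\|_{H^1}\|v_2\|_{H^2}+\|v_1\|_{H^2}\|v_2\|_{H^1}\big)
\]
for each $p$ and integrating with the weights $1/a$ and $1/m$, we see that $(u,\theta)\mapsto g$ has Lipschitz constant $O(\rho+\epsilon)$ in this ball. By Proposition~4 and the contraction principle, (\ref{sys}) has a solution with $\|(u,\theta)\|\le C\epsilon$.

For fixed $\epsilon$, (\ref{lin}) and (\ref{theta}) show that $h_q$ and $t$ are H\"older continuous and have square integrable first derivatives. The same is then true of $h_p=N_1>0$. Inverting the hodograph transform, we obtain a periodic symmetric unidirectional solution of (\ref{p1}), (\ref{p2}). Since $h(\cdot,1)\to\eta_0$ uniformly, its extreme heights tend to $e_\pm$.

It remains to find the deficit. On the line $q=0$ we have $\psi_x=0$ and $\psi_y=V_\epsilon(p;t)$. With $t_+=T(e_+)$, formulae (\ref{grad}) and (\ref{bcPhi}) give
\[
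2[{\cal S}_\epsilon-\Sigma_\epsilon(t_+)]+[h(0,1)-t_+]^2=\int_0^1\frac{[V_\epsilon(p;t)-V_\epsilon(p;t_+)]^2}{V_\epsilon(p;t)}\,\D p .
\]
The right-hand side tends to zero, because $t(0,p)$ is bounded and equals $t_++O(\epsilon)$ outside $J$. Also, $\Sigma_\epsilon'=t-d_\epsilon(t)\to\Sigma'$ locally uniformly, and $d_{+,\epsilon}\to d_+$. Hence
\[
\Delta_\epsilon=\Sigma_\epsilon(d_{+,\epsilon})-{\cal S}_\epsilon\to\Sigma(d_+)-\Sigma(t_+)+\tfrac12(e_+-t_+)^2={\cal S}_+-\sigma(e_+)=\Delta .
\]
This completes the proof. \hfill$\Box$

\section{Concluding remarks}

Long-wave theory places the troughs and crests at the levels $e_\mp$ given by the equal-area rule (\ref{e}). We have shown that every exact wave reaches these levels, whatever its amplitude and shape. For $r\le r_1<r_0$ it overshoots them by at most $C\sqrt\Delta$. Waves carried by a strong surface jet come arbitrarily close to not overshooting them at all.

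The constant in (\ref{ratio}) cannot be independent of $\omega$. Let $d_*=1+\nu$ with small $\nu>0$, and let $\Omega$ be a smooth bump of height $1/(2d_*^2)$ on a short interval inside $(0,1)$. As this interval shrinks, $R$ tends to $y+1/(2\min\{y,d_*\}^2)$. For this limit take $r=R(d_*)$ and $\Delta={\cal S}_+-{\cal S}_-\asymp\nu^3$. Then $d_+-e_-\asymp\nu$, whereas $e_+-d_+=\sqrt{2\Delta}\asymp\nu^{3/2}$. By Theorem~3, the ratio in (\ref{ratio}) can be arbitrarily small.

Some questions are not answered here. We have not found the best constants in (\ref{ratio}) for a given $\omega$ and non-critical $r$. Nor do we know whether they stay bounded as $r\to r_0$ when $\omega\not\equiv0$. Theorem~3 varies the vorticity in a thin layer, so for one fixed $\omega$ exactness of the bounds is proved only as $r\to r_c$. Finally, when $r\ge r_0$ and conditions (ii) hold, Theorem~1 replaces the inequality $\hat\eta\ge d_0$ of \cite{KKL} by $\hat\eta\ge d_0+r-r_0+\sqrt{2\Delta}$. It does not decide whether waves exist in this range; for Stokes and solitary waves see \cite{L2}.

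\end{document}
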